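\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}

\title{Second-order level spectroscopy and the critical intermediate phase
of a triangular-lattice three-spin interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two infinite-order transitions that bound the critical phase of
the $\mathbb Z_p$ three-spin interaction model on the triangular lattice.
Positivity of the transfer matrix fixes the sign of the marginal coupling. It
excludes the SU(3)-symmetric separatrix on which the existing level
spectroscopy of this model was built. On the separatrix that is realized, we
carry the renormalization-group analysis and the finite-size spectrum to
second order. The correlation length diverges as $t^{5/21}\exp(At^{-2/5})$,
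and three levels near the dimension $2/3$ obey
$x_3-x_1=\frac{5}{126}(x_2-x_1)^2$ at the transition points. We also prove that
the lattice model has a critical intermediate phase for every even $p\ge12$.
\end{abstract}

\section{Introduction}

Two-dimensional spin systems can have whole phases that are critical. When the
central charge is $c=1$, such a phase typically ends at a
Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{KT}. The logarithmic
corrections there are known beyond the leading order \cite{AGG,Luk}, and level
spectroscopy uses them to locate the transition from the spectra of small
systems \cite{Nom,NK}. For $c=2$ the defects carry vector charges, and three
of them can form a neutral group. The sign of the fugacity, which is a
convention in the scalar case, then acquires a physical meaning.

A simple example is the three-spin interaction model (TSIM) \cite{AC,ACO},
\begin{equation}
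 \mathcal H=-\frac1T\sum_{\av{k,l,m}}\cos(\varphi_k+\varphi_l+\varphi_m),
 \qquad \varphi_k\in\frac{2\pi}{p}\mathbb Z_p .
 \label{H}
\end{equation}
The sum runs over the plaquettes of a triangular lattice with sublattices
$\Lambda_{\rm a},\Lambda_{\rm b},\Lambda_{\rm c}$, and $p=\infty$ denotes
continuous spins. Alcaraz, Cardy and Ostlund \cite{ACO} predicted a critical
phase $T_{\rm L}\le T\le T_{\rm H}$. From the theory of the triangular vector
Coulomb gas \cite{Nel,You} they obtained $\ln\xi\propto t^{-\bar\nu}$ with
$\bar\nu=2/5$, where $\xi$ is the correlation length and $t$ is the distance
from the transition. Otsuka \cite{O7} described the model by a vector dual
sine-Gordon theory, a type of theory whose one-loop flow had been studied in
\cite{BH}. Otsuka and Nomura \cite{ON} then developed a first-order level
spectroscopy. They obtained level-crossing conditions, a $1:3$ splitting of the
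marginal levels, and $\bar\nu=3/5$ (see also \cite{O8}). They suggested that
the transitions share the properties of the SU(3) point of the spin-1 chain
\cite{IK}, and left the conflict between the two exponents open.

Here we settle this conflict and take the theory one order further. An exact
property of the transfer matrix shows that the separatrix used in
\cite{ON,O8} is not accessible to TSIM, so that the older value $2/5$ is
correct and the splitting is $3:4$. Our main results are the second-order laws
on the correct separatrix: the universal prefactor of $\xi$ in equation
(\ref{xi}), and the level relations (\ref{LC}) and (\ref{sum}). These are
derived by perturbation theory in the field theory of \cite{O7,ON}, which we
assume to describe the transitions. The existence of the intermediate phase for
even $p\ge12$ is proved on the lattice without this assumption.

Section \ref{theory} fixes the signs of the couplings and derives the
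renormalization-group (RG) flow and the spectrum. Section \ref{exist} treats
the existence of the intermediate phase, and section \ref{disc} compares our
results with earlier numerical work. Appendix A contains the perturbative
calculations, and appendix B a percolation argument used in section
\ref{exist}.

\section{Theory}\label{theory}

\subsection{Vector dual sine-Gordon model}

The Hamiltonian is invariant under rotations of the three sublattices by angles
that add up to zero. Its effective Lagrangian density is \cite{O7,ON}
\begin{equation}
 \mathcal L=\frac{K}{4\pi}\sum_i\|\partial_i\boldsymbol\Phi\|^2
 +\frac{y_p}{2\pi a^2}\sum_{\|{\bf M}\|=2p/\sqrt3}
   :\ee^{\ii{\bf M}\cdot\boldsymbol\Phi}:
 +\frac{y_1}{2\pi a^2}\sum_{\|{\bf N}\|=1}
   :\ee^{\ii{\bf N}\cdot\boldsymbol\Theta}: .
 \label{L}
\end{equation}
The field $\boldsymbol\Phi$ has two components, $\boldsymbol\Theta$ is its dual,
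and $a$ is the cutoff. The six vectors $\bf N$ generate a triangular lattice
$\mathcal R$. The spins are
$S_\rho\propto\ee^{\ii{\bf m}_\rho\cdot\boldsymbol\Phi}$, where
${\bf m}_{\rm a},{\bf m}_{\rm b},{\bf m}_{\rm c}$ are shortest vectors of the
dual lattice, of length $2/\sqrt3$ and with zero sum. The six vectors $\bf M$
are $\pm p\,{\bf m}_\rho$. A state with general charges has the dimension
\begin{equation}
 x_{\bf M,N}=\tfrac12\bigl(K^{-1}\|{\bf M}\|^2+K\|{\bf N}\|^2\bigr).
 \label{xMN}
\end{equation}
Hence $y_1$ is marginal at $K_{\rm H}=4$, and $y_p$ at $K_{\rm L}=p^2/3$.

We treat the two transitions together. To leading order, we put
\[
 (g,y)=(\ln(K/K_{\rm H}),\,y_1)\ \text{near }T_{\rm H},\qquad
 (g,y)=(\ln(K_{\rm L}/K),\,y_p)\ \text{near }T_{\rm L}.
\]
The one-loop equations of \cite{ON} are $\dot g=-3y^2$ and $\dot y=-2gy-y^2$,
where the dot is the derivative with respect to the logarithmic scale $l$. With
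$u=g-y$ and $v=2g+3y$ they read
\begin{equation}
 \dot u=2yu,\qquad \dot v=-3yv ,
 \label{uv}
\end{equation}
so that $u^3v^2$ is conserved \cite{O8}. For $g>0$ there are \emph{two}
separatrices that flow into the origin: $u=0$, on which $y>0$, and $v=0$, on
which $y<0$. A trajectory that misses one of them by $t$ passes the origin at a
distance of order $t^{3/5}$ or $t^{2/5}$, respectively. Thus $\bar\nu=3/5$
belongs to $y>0$, the case taken in \cite{ON,O8}, and $\bar\nu=2/5$ belongs to
$y<0$. The flow does not cross $y=0$, so the lattice model has to decide the
sign.

\subsection{Transfer matrix and the sign of the coupling}\label{sign}

Wrap the lattice on a cylinder whose rows have $L$ sites, with $L$ a multiple of
3. Let $A$ be the Boltzmann weight of the plaquettes between two adjacent rows,
and $\mathcal T=A^{\rm T}A$ the transfer matrix over two rows. Let $P$ be the
translation by one site along a row. An eigenvalue $\lambda$ of $\mathcal T$
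defines the level $x=(L/2\sqrt3\pi)\ln(\lambda_0/\lambda)$, where $\lambda_0$ is
the largest eigenvalue of the periodic system. The charge of a state is a triple
$(Q_{\rm a},Q_{\rm b},Q_{\rm c})$, defined modulo $p$ and modulo $(1,1,1)$.

First let $p=6,9,12,\dots$, or $p=\infty$ in the case of $T_{\rm H}$. We use the
following sectors. A twist is the rotation of the sublattices a, b, c picked up
around the cylinder.
\begin{center}
\begin{tabular}{lll}
\hline
 & sector I & sector II\\
\hline
$T_{\rm H}$ & neutral, twist $\frac{2\pi}{3}(1,1,1)$
            & periodic, charge $(2,0,0)$\\
$T_{\rm L}$ & periodic, charge $(0,\frac p3,\frac{2p}3)$
            & neutral, twist $\frac{4\pi}{p}(1,-1,0)$\\
\hline
\end{tabular}
\end{center}
Sector I is invariant under $P$. It has the following exact properties for all
$T$ and $L$.
\begin{itemize}
\item[(i)] The largest eigenvalue of $\mathcal T$ in sector I is simple, and its
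eigenvector has $P=1$.
\item[(ii)] The levels with $P=\ee^{2\pi\ii/3}$ and $P=\ee^{-2\pi\ii/3}$ are
degenerate.
\end{itemize}

For the twisted system, $\mathcal T$ has strictly positive entries in the spin
basis. The translation $P$ and the global rotations permute this basis. The
Perron-Frobenius theorem (Jentzsch's theorem for $p=\infty$) gives a simple
leading eigenvalue with a positive eigenvector, which is therefore neutral and
has $P=1$.

For the charged sector we use the basis $\exp(\ii\sum_kn_k\varphi_k)$, which $P$
also permutes. All Fourier coefficients of $\ee^{\cos\varphi/T}$ are positive, so
each entry of $\mathcal T$ is a sum of positive terms. This sum is nonempty
exactly when the corresponding character is a product of plaquette characters.
Equivalently, the character must be trivial on all configurations in which every
plaquette sum vanishes. Such configurations are constant on each sublattice, so
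the condition says that the two basis states have equal charge. Hence
$\mathcal T$ is strictly positive within the sector, and (i) follows again. In
both cases $\mathcal T$ and $P$ are real, and complex conjugation gives (ii).

We now compare with the field theory. At $T_{\rm H}$, the lowest states of sector
I are those in which the sublattice angles wind by $\frac{2\pi}{3}(1,1,-2)$ or by
a permutation of it. They have $\|{\bf N}\|^2=1/3$. At $T_{\rm L}$ there are three
lowest states with $\|{\bf M}\|^2=4p^2/9$. In both cases equation (\ref{xMN})
gives $x=2/3$. Any two of the three states differ by a charge of the marginal
potential, which connects them with amplitude $y$. The first-order shifts are
therefore
\begin{equation}
 \tfrac23g+2y\quad(\text{once}),\qquad \tfrac23g-y\quad(\text{twice}).
 \label{first}
\end{equation}
The translation permutes the three states cyclically. By (i) and (ii), the lowest
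has $P=1$, and the other two form an exactly degenerate pair above it. This is
compatible with equation (\ref{first}) only if
\begin{equation}
 y\le0 .
 \label{neg}
\end{equation}
Thus both transitions lie on the separatrix $v=0$. The inequality expresses the
positivity of the Coulomb-gas fugacity, which is $-y$ in the convention
(\ref{L}).

For other $p\ge4$, correlation functions give the same conclusion. The positivity
of the Fourier coefficients makes every expectation of a product of spins
nonnegative. Applied to $\av{S_{\rm a}S_{\rm b}S_{\rm c}}$, it shows that the
common real amplitude of $\ee^{\ii{\bf m}_\rho\cdot\boldsymbol\Phi}$ in $S_\rho$ is
positive. At $T_{\rm L}$, the correlation of $p$ distant spins $S_{\rm a}$ is then,
to leading order, a positive multiple of
\[
 -y_p\int\dd^2x\,\Bigl\langle
 \ee^{-\ii p\,{\bf m}_{\rm a}\cdot\boldsymbol\Phi({\bf x})}
 \prod_{j=1}^p\ee^{\ii{\bf m}_{\rm a}\cdot\boldsymbol\Phi({\bf x}_j)}
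 \Bigr\rangle_0 .
\]
The Gaussian integrand is positive and integrable, so $y_p\le0$. Duality
\cite{AC,ACO} replaces the plaquette weight by its Fourier transform and
exchanges the two potentials. The dual weight also has positive Fourier
coefficients, so the same argument gives $y_1\le0$.

\subsection{Renormalization-group equations}

At $K=K_{\rm H}$ or $K_{\rm L}$, the chiral parts of the marginal operators
generate the level-1 SU(3) current algebra \cite{FK}. We keep a general SU($h$)
for the moment, because $h=2$ is the BKT problem and provides a check. The
perturbation of the action is
\begin{equation}
 \delta S=-\int\frac{\dd^2x}{2\pi}\sum_ag_aJ^a\bar J^a ,
 \label{JJ}
\end{equation}
with $g_a=g$ for the Cartan generators and $g_a=y$ for the others. Roots have
squared length 2.

Consider a multiplet of current-algebra primary states, on which the zero modes
act as $t^a$ and $\bar t^a$. We show in appendix A that its levels are the
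eigenvalues of
\begin{equation}
 D=x^{(0)}-\sum_ag_at^a\bar t^a
 +\frac14\sum_ag_a^2\bigl[(t^a)^2+(\bar t^a)^2\bigr]+O(g_a^3).
 \label{D}
\end{equation}
The couplings are taken at $l=\ln L$, and in the same scheme they obey
\begin{equation}
 \dot g_a=-\frac12\sum_{b,c}f_{abc}^2\,(g_bg_c+g_ag_b^2)+O(g_a^4).
 \label{beta}
\end{equation}
Equation (\ref{beta}) agrees with the known flow of current-current interactions
\cite{GLM,SS}, and the isotropic form of (\ref{D}) is known as well
\cite{Luk,GSS}. We derive them together because the coefficients below require a
common scheme.

For a Cartan index $a$, the sum $\sum_{b,c}f_{abc}^2=2h$ comes entirely from root
indices $b,c$. For a root index $a$, the terms with Cartan $b$ contribute 2, those
with Cartan $c$ contribute 2, and the rest contribute $2h-4$. Hence
\begin{equation}
 \dot g=-hy^2(1+g),\qquad
 \dot y=-2gy-(h-2)y^2-g^2y-(h-1)y^3 .
 \label{RG}
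\end{equation}
To find the separatrix we insert $y=mg+\sigma g^2$ into
$\dot y=(\dd y/\dd g)\,\dot g$. The orders $g^2$ and $g^3$ give
\[
 hm^2-(h-2)m-2=0,\qquad [\,2+2(h-2)m-4hm^2\,]\,\sigma=m^3-m .
\]
The root $m=1$ is the SU($h$)-symmetric line. Equation (\ref{neg}) selects the
other root, $m=-2/h$, for which $\sigma=-(h^2-4)/[h^2(h+4)]$. For TSIM, $h=3$ and
\begin{equation}
 y=-\frac23g-\frac5{63}g^2+O(g^3),\qquad
 \dot g=-\frac43g^2\Bigl(1+\frac{26}{21}g\Bigr)+O(g^4).
 \label{sep}
\end{equation}

For a flow $\dot g=-\beta_0g^2(1+\beta_0b\,g+\cdots)$, the number $b$ is
independent of the choice of coordinate, and
\begin{equation}
 l=\frac1{\beta_0g}+b\ln|g|+{\rm const}+O(g).
 \label{b}
\end{equation}
On the separatrix (\ref{sep}) we have $b_{\rm in}=13/14$, so at either transition
\begin{equation}
 \frac{3}{4g}=\ln L+\frac{13}{14}\ln\ln L+{\rm const}+o(1).
 \label{run}
\end{equation}
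On the symmetric line, $\dot g=-3g^2(1+g)$ and $b_{\rm out}=1/3$.

\subsection{Correlation length}

Just outside the critical phase, a trajectory comes in along the separatrix
(\ref{sep}) and leaves along the symmetric line $y=g<0$. Since $y=0$ is a line of
fixed points, the flow is $y$ times a regular vector field. By equation
(\ref{uv}), that field has a saddle with eigenvalues 2 and $-3$, and its first
resonant monomial is $u^3v^2$. We can therefore choose coordinates $U=u+\cdots$
and $V=v+\cdots$ in which
\[
 \dot U=2yU,\qquad \dot V=-3yV,
\]
up to relative corrections of order $U^3V^2$. The initial value of $V$ is
proportional to $-t$, so these corrections are of order $t^2$ and do not affect
the terms kept below. The trajectory is then $U^3V^2=\varrho^5$, with
$U>0>V$ and $\varrho\propto t^{2/5}[1+O(t)]$.

Expand $y=y^{(1)}+y^{(2)}+\cdots$ in homogeneous polynomials of $U$ and $V$. The
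leading term $y^{(1)}=(V-2U)/5$ has no zero in this quadrant. Integrating until
$|V|$ reaches a fixed small value, we get
\begin{equation}
 \ln\xi={\rm const}+\int\frac{\dd U}{2U}
 \Bigl[\frac1{y^{(1)}}-\frac{y^{(2)}}{(y^{(1)})^2}+O(|U|+|V|)\Bigr].
\end{equation}
The substitution $U=\varrho s$ turns the first term into
$A_0/\varrho+{\rm const}+o(1)$, where
$A_0=\frac52\int_0^\infty s^{1/2}(1+2s^{5/2})^{-1}\dd s$. The third term tends to a
constant.

The second term depends only on $V/U$. It approaches a constant, at a power rate,
on each of the two rays, so its logarithmic part can be read from equation
(\ref{b}). The incoming leg, on which $g$ falls to order $\varrho$, gives
$b_{\rm in}\ln\varrho$. The outgoing leg, on which $|g|$ grows from order
$\varrho$, gives $-b_{\rm out}\ln\varrho$. Since
$\frac25(\frac{13}{14}-\frac13)=\frac5{21}$, we obtain
\begin{equation}
 \xi=C\,t^{5/21}\exp\bigl(At^{-2/5}\bigr)\,[1+o(1)]
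 \label{xi}
\end{equation}
for both $T\downarrow T_{\rm H}$ and $T\uparrow T_{\rm L}$. The constants $A$ and
$C$ are nonuniversal. Higher loop orders do not change the exponent $5/21$.

For general $h$, the same steps give $b_{\rm in}=(h^2+2h-2)/[2(h+4)]$,
$b_{\rm out}=1/h$ and the prefactor exponent $(h^2-4)/[h(h+4)]$. This vanishes at
$h=2$, in agreement with the BKT result \cite{AGG}.

\subsection{Corrections to finite-size scaling and level-crossing conditions}

Let $x_1$ be the lowest level of sector I, $x_2$ the doublet with
$P=\ee^{\pm2\pi\ii/3}$, and $x_3$ the lowest level of sector II. Each is the lowest
level for its quantum numbers, and all tend to $2/3$ at the transition.

The states of sector I are the three zero-weight states of
${\bf3}\otimes\bar{\bf3}$, on which the linear term of (\ref{D}) gives equation
(\ref{first}). The state of sector II is an extreme-weight state of
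${\bf3}\otimes{\bf3}$ or its conjugate, on which it gives $-2g/3$. In a
three-dimensional representation, $\sum_a(t^a)^2$ equals $2/3$ over the Cartan
generators and 2 over the others. The quadratic term of (\ref{D}) is therefore the
same for all these states:
\begin{equation}
 \begin{aligned}
 x_1&=\tfrac23+\tfrac23g+2y+q,\\
 x_2&=\tfrac23+\tfrac23g-y+q,\\
 x_3&=\tfrac23-\tfrac23g+q,
 \end{aligned}
 \qquad q=\tfrac13g^2+y^2 .
 \label{levels}
\end{equation}
Thus the spectrum measures both running couplings with only third-order errors:
\begin{equation}
 g=\tfrac14(x_1+2x_2-3x_3),\qquad y=\tfrac13(x_1-x_2).
\end{equation}

On the separatrix (\ref{sep}) we have $x_3-x_1=\frac{10}{63}g^2$,
$x_2-x_1=2g+O(g^2)$ and $q=\frac79g^2$. Eliminating $g$, we obtain the
level-crossing condition
\begin{equation}
 x_3-x_1=\frac5{126}(x_2-x_1)^2+O\bigl((\ln L)^{-3}\bigr).
 \label{LC}
\end{equation}
The left side is smaller inside the critical phase and larger outside. We also
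obtain a relation within sector I, which tests the universality class:
\begin{equation}
 \frac{2x_1+x_2}{3}=\frac23+\frac{11}{63}(x_2-x_1)^2+O\bigl((\ln L)^{-3}\bigr).
 \label{sum}
\end{equation}
Both hold at $T_{\rm H}$ and at $T_{\rm L}$, and neither has an adjustable
parameter. The idea of comparing twisted and untwisted sectors is due to Nomura
and Kitazawa \cite{NK}. In their scalar problem a symmetry makes the crossing
exact. Here the nonzero coefficient $5/126$ shows that the first-order coincidence
$x_1=x_3$ is not protected in this way.

Near the separatrix, $U\propto1/l$ and $V\propto t\,l^{3/2}$. A criterion with a
residual of order $l^{-n}$ therefore locates the transition with an error of order
$(\ln L)^{-n-3/2}$. Equation (\ref{LC}) has the error $O((\ln L)^{-9/2})$, whereas
a first-order criterion has $O((\ln L)^{-7/2})$.

\subsection{Mixing of marginal operators}\label{marg}

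The analysis of \cite{ON} uses the spin level $x_S$ and the two symmetric marginal
levels, which we write as $x_-<2<x_+$. By appendix A, $x_\pm-2$ are, through second
order, the eigenvalues of
\begin{equation}
 -\frac{\partial(\dot g,\dot y)}{\partial(g,y)}=
 \begin{pmatrix}3y^2&6y(1+g)\\ 2y(1+g)&2g+2y+g^2+6y^2\end{pmatrix}.
 \label{Jac}
\end{equation}
Along a curve $y=-\frac23g+\sigma g^2$, the characteristic equation gives
\begin{equation}
 x_-=2-2g+\bigl(\tfrac{30}7\sigma+\tfrac1{21}\bigr)g^2,\qquad
 x_-+x_+=4+\tfrac23g+(2\sigma+5)g^2 .
 \label{xpm}
\end{equation}
At first order, $x_-=2-2g$ and $x_+=2+\frac83g$. The relation $(3x_-+x_+)/4=2$ of
\cite{ON} must therefore be replaced by
\begin{equation}
 (4x_-+3x_+)/7=2+O(g^2).
\end{equation}
The value $x_-=2-2g$ happens to be the same on both separatrices. For this reason
the crossing conditions of \cite{ON}, namely $12x_S=x_-$ at $T_{\rm H}$ and
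$p^2x_S=4-x_-$ at $T_{\rm L}$, remain correct at first order.

At second order, appendix A gives near $T_{\rm H}$
\begin{equation}
 12x_S=2-2g+g^2+12\ln2\;y^2 .
 \label{xS}
\end{equation}
By equation (\ref{xpm}), the crossing $12x_S=x_-$ then occurs on the curve with
\begin{equation}
 \sigma=\tfrac29+\tfrac{56}{45}\ln2\simeq1.08 ,
 \label{old}
\end{equation}
while the separatrix has $\sigma=-5/63$. This offset is almost 15 times that of the
simple crossing $x_1=x_3$, which has $\sigma=0$. Equation (\ref{LC}) removes the
offset altogether.

\section{Existence of the critical intermediate phase}\label{exist}

We now return to the lattice model and make no use of the field theory. For
$k,l\in\Lambda_{\rm a}$, let $G(k,l)$ be the infinite-volume limit of
$\av{\cos(\varphi_k-\varphi_l)}$ with free boundaries. We prove that, for even
$p\ge12$,
\begin{equation}
 2.1\le\frac1T\le\frac{\ln2}{4\sin^2(\pi/p)}\quad\Longrightarrow\quad
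 \lim_{|k-l|\to\infty}G(k,l)=0,\qquad\sum_lG(k,l)=\infty .
 \label{thm}
\end{equation}
The upper end of the interval is about $2.59$ for $p=12$ and grows as $p^2$. In
this interval the system has no long-range order, yet its susceptibility is
infinite. For two-spin clock models, such a phase was established for large $p$ by
Fr\"ohlich and Spencer \cite{FS}.

We use Ginibre's inequality \cite{Gin}. If $-\mathcal H$ is a nonnegative
combination of cosines of integer linear forms in the angles, then the expectation
of any such cosine is nonnegative and increases with each coupling. A closed
subgroup of a torus is defined by finitely many such forms. Sending their couplings
to infinity shows that restricting the angles to a closed subgroup raises all these
expectations.

For an upper bound, set $\varphi=0$ on $\Lambda_{\rm c}$ and reverse the angles on
$\Lambda_{\rm b}$. Every a--b bond lies in two plaquettes, so we obtain the
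$\mathbb Z_p$ clock model on the honeycomb lattice with coupling $2/T$.

For a lower bound, put $\psi_e=-\varphi_l-\varphi_m$ on each b--c bond $e=(l,m)$.
The plaquette terms become $\cos(\varphi_k-\psi_e)$ with $k\in\Lambda_{\rm a}$. The
map $\varphi\mapsto(\varphi|_{\Lambda_{\rm a}},\psi)$ is a homomorphism, so it takes
the uniform measure to the uniform measure on a closed subgroup. Releasing these
variables from the subgroup can only lower $G$. The result is the XY model on the
graph $\tilde\Lambda$, the triangular lattice $\Lambda_{\rm a}$ with one site
inserted in each bond. Hence
\begin{equation}
 G^{\rm XY}_{\tilde\Lambda}(k,l;1/T)\le G(k,l)\le
 G^{\mathbb Z_p}_{\rm honeycomb}(k,l;2/T).
 \label{sand}
\end{equation}

Two published theorems control the left side. Lammers \cite{Lam} proved that an
integer height function on the honeycomb lattice, with a convex symmetric potential
satisfying $W(1)\le W(0)+\ln2$, has no translation-invariant Gibbs measure. Van
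Engelenburg and Lis \cite{EL} proved that, on a doubly periodic planar graph, the
absence of such a measure for the dual height function excludes exponential decay in
the XY model.

The height function dual to $\tilde\Lambda$ lives on the honeycomb lattice. Its
potential is $W(n)=-2\ln I_n(1/T)$, which is convex by the Tur\'an inequality for the
modified Bessel functions. The ratio $I_1/I_0$ is increasing, and
$I_1(2.1)/I_0(2.1)>0.713>2^{-1/2}$. Thus there is no exponential decay for
$1/T\ge2.1$.

The Lieb-Rivasseau inequality \cite{LR} gives
$G^{\rm XY}(k,l)\le\sum_{m\in B}G^{\rm XY}(k,m)\,G^{\rm XY}(m,l)$ for any set $B$ that
separates $k$ from $l$. It bounds the correlations of an inserted site by those of its
two neighbours. By iteration, it also shows that summable correlations decay
exponentially. Therefore $\sum_{l\in\Lambda_{\rm a}}G^{\rm XY}(k,l)=\infty$.

In appendix B we prove that, for even $p$, the right side of (\ref{sand}) tends to zero
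when $4\sin^2(\pi/p)\le T\ln2$. This completes the proof of (\ref{thm}). For $p=\infty$
both conclusions hold at all $1/T\ge2.1$: the lower bound is unchanged, and $G$ is at
most its value for any finite $p$.

\section{Discussion and summary}\label{disc}

Two numerical studies have been read as support for the SU(3)-symmetric separatrix. The
first is the observation in \cite{ON}, for $L\le9$, that $(3x_-+x_+)/4$ extrapolates to
2. At the crossing point used there for $T_{\rm H}$, equations (\ref{xpm}) and
(\ref{old}) give
\begin{equation}
 \frac{3x_-+x_+}{4}\simeq2-0.83\,g+4.14\,g^2 .
\end{equation}
The two corrections have opposite signs, and this expression stays within $0.05$ of 2
for $0\le g\le0.24$. The truncated series is only indicative at such sizes, but it
suggests that the test cannot distinguish the two separatrices. Indeed, the combination
$(36x_S+x_+)/4$, which is identical to the above at the crossing, was extrapolated to
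$2.13$ in the same paper.

The second is the Monte Carlo study \cite{O8} for $p=\infty$, in which a collapse of the
helicity modulus, adjusted by eye, favoured $\bar\nu=3/5$. Our result disagrees with that
conclusion. Equation (\ref{run}) gives $K/K_{\rm H}-1\simeq3/(4\ln L)$ instead of
$1/(3\ln L)$, with a sizeable $\ln\ln L$ term. We have not reanalysed those data and have
performed no numerical calculation. The argument of section \ref{sign} needs no numerical
input, and equations (\ref{LC}) and (\ref{sum}) can be tested directly for $p=6$.

The SU(3) symmetry suggested in \cite{ON} does have a role. It is present at the fixed
point, and the trajectories leave along the symmetric line, so it reappears in the scaling
limit of the massive phases. It is broken, however, by the leading logarithmic corrections
at $T_{\rm H}$ and $T_{\rm L}$. The spin-1 chain \cite{IK} approaches the same fixed point
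with the opposite sign of $y$, which explains its different exponent.

In summary, positivity of the transfer matrix places both transitions of TSIM on the
separatrix with $\bar\nu=2/5$. On it we have derived the universal prefactor $t^{5/21}$ of
the correlation length, the coefficient $13/14$ of the $\ln\ln L$ correction, and level
relations that are accurate through second order. We have also proved that the
intermediate phase exists for even $p\ge12$. A proof for smaller or odd $p$, and the nature
of the transition at $p=4$, remain open.

\appendix
\section{Second-order perturbation theory}

Take a cylinder of circumference $2\pi$, with coordinate $w=\tau+\ii\chi$ and currents
$J^a(w)=\sum_nJ^a_n\ee^{-nw}$, where
$[J^a_m,J^b_n]=\ii f_{abc}J^c_{m+n}+m\delta^{ab}\delta_{m+n,0}$. The first-order term of
(\ref{D}) is the matrix element of (\ref{JJ}). The second-order term is
\begin{equation}
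 -\int\frac{\dd^2w}{2\pi}\sum_{a,c}g_ag_c\,C^{ac}(w)\,\bar C^{ac}(\bar w),
 \label{second}
\end{equation}
where $C^{ac}$ is the matrix of $J^a(w)J^c(0)$ within the multiplet. The integral is over
$\tau>0$ and $|w|>\epsilon$. The constant at $\tau\to\infty$, which is the square of the
first-order term, is subtracted.

\paragraph{Primary states.}
The commutation relations give
\begin{equation}
 C^{ac}=\delta^{ac}s(w)+\tfrac12[t^a,t^c]\coth\tfrac w2+\tfrac12\{t^a,t^c\},\qquad
 s(w)=\frac1{4\sinh^2(w/2)} .
 \label{C}
\end{equation}
Products of a symmetric and an antisymmetric tensor vanish in the sum over $a,c$. Three
types of terms remain after the subtraction.

The term $|s|^2$ is the same as in the vacuum and cancels from the gaps.

The terms linear in $s$ or $\bar s$ multiply $\sum_ag_a^2(\bar t^a)^2$ and
$\sum_ag_a^2(t^a)^2$. Since $s=-\frac12\partial_w\coth(w/2)$, its integral over the whole
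cylinder is a boundary term. The small circle contributes zero and the two ends contribute
$-\pi$. On the half cylinder, therefore,
\begin{equation}
 \int\frac{\dd^2w}{2\pi}\,s(w)=-\frac14 ,
 \label{quarter}
\end{equation}
which yields the quadratic term of (\ref{D}).

The product of commutators carries the factor $\frac14(|\coth(w/2)|^2-1)$, whose average
over $\chi$ is $\sum_{n\ge1}\ee^{-2n\tau}$. It contributes
$\frac12(\ln\epsilon^{-1}+{\rm const})\sum_{a,b,c}f_{abc}^2\,g_bg_c\,t^a\bar t^a$. We absorb
all of this into the running couplings. This defines the scheme, and gives equation
(\ref{D}) and the one-loop part of (\ref{beta}).

\paragraph{Two-loop term.}
Temporarily let the level $\kappa$ be arbitrary. The cubic term of the flow is contracted
from a four-current correlator in each chirality. Such a correlator contains only the
tensors $\kappa^2\delta\delta$ and $\kappa ff$, with coefficients independent of the algebra.
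The product of two $\delta\delta$ tensors cannot contribute, because abelian perturbations
are exactly marginal. After symmetrization in the three couplings and use of the Jacobi
identity, the remaining possibilities are
\[
 B\kappa\,g_a\sum_{b,c}f_{abc}^2\,g_b^2
 +B'\sum_{b,c,d,e}f_{abc}^2f_{cde}^2\,g_bg_dg_e .
\]
Both terms contribute to the coefficient of $g^2y$ in $\dot y$.

That coefficient is known from the Gaussian line $y=0$. There the bosonic factor of a root
operator has dimension $(2/\kappa)\ee^{\kappa g}$, where equation (\ref{quarter}) fixes the
parametrization through second order. The total dimension is thus
$2+2g+\kappa g^2+\cdots$, and the coefficient is $-\kappa$, with no part independent of
$\kappa$. Hence $B'=0$ and $B=-1/2$, which is equation (\ref{beta}).

\paragraph{Marginal states.}
On the states $|a\rangle=J^a_{-1}|0\rangle$, the correlator is equation (\ref{C}) in the
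adjoint representation, plus $\ee^{-w}|c\rangle\langle a|+\ee^{w}|a\rangle\langle c|$. The
growing exponential represents the intermediate vacuum state and is replaced by its energy
denominator. The new contributions to (\ref{second}) are as follows.

The products of the extra terms of the two chiralities have denominators $+2$ and $-2$, and
cancel. The products with $\bar s$ contain
$\int(\dd^2w/2\pi)\,2\cosh w\;\bar s=\frac12-\frac12=0$. Here the first part comes from the
mode sum, and the second from the pole as in equation (\ref{quarter}). The products with the
anticommutator average to zero over $\chi$. The products with the commutator leave
\[
 -\tfrac12\sum_{a,c}g_ag_c\,|c\rangle\langle a|\otimes[\bar t^a,\bar t^c]
\]
and its mirror image. Now
$\langle c|[t^a,t^c]|a\rangle=-\sum_bf_{abc}^2$. Adding these terms to (\ref{D}), we find
between the diagonal states $|a\rangle\otimes|a\rangle$ and $|c\rangle\otimes|c\rangle$
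\[
 D_{ac}=2\delta_{ac}+\sum_bf_{abc}^2\,(g_b+g_ag_c)
 +\tfrac12\delta_{ac}\sum_{b,d}f_{abd}^2\,g_b^2
 =2\delta_{ac}-\frac{\partial\dot g_a}{\partial g_c}.
\]
This gives equation (\ref{Jac}). It also checks the two-loop term of (\ref{beta}) by a
separate calculation.

\paragraph{Spin level at $T_{\rm H}$.}
For a state with electric charge $\bf M$, the vortex contribution to the gap is
\[
 y^2\sum_{\|{\bf N}\|=1}\int\frac{\dd^2w}{2\pi}\,|s|^2\,[1-\cos({\bf M\cdot N}\,\chi)] .
\]
Four of the six vectors have $|{\bf M\cdot N}|=1$ for $S_{\rm a}$ and 2 for $S_{\rm a}^2$,
and the other two have ${\bf M\cdot N}=0$. The Gaussian parts and the divergences cancel in
$x_S-x_3/4$. Using $|s|^2=1/[4(\cosh\tau-\cos\chi)^2]$, we get
\[
 x_S-\frac{x_3}4
 =\frac{y^2}2\int\frac{\dd^2w}{2\pi}\,\frac{(1-\cos\chi)^2}{(\cosh\tau-\cos\chi)^2}
 =\frac{y^2}2\int_0^1\frac{(1-r)(2+r)}{1+r}\,\dd r
 =\Bigl(\ln2-\frac14\Bigr)y^2 ,
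\]
where $r=\tanh(\tau/2)$. Together with (\ref{levels}), this is equation (\ref{xS}).

\section{Absence of long-range order in the honeycomb clock model}

Let $p\ge4$ be even, and let the coupling $J$ satisfy $2J\sin^2(\pi/p)\le\ln2$. We show that
the two-point function tends to zero. The proof adapts the use of trivalence in \cite{Lam} to
the clusters of \cite{Cha}, and ends with Zhang's noncoexistence argument \cite{Gri}.

Let $\Omega_n$ consist of $n$ rings of hexagons around a fixed face, and set $\varphi=0$
outside it. By Ginibre's inequality the measures converge as $n\to\infty$ to a limit with all
the lattice symmetries. Let $\mu=\av{\cos\varphi_k}$ in this limit. Freezing the spins around
two distant patches shows that
\begin{equation}
 \limsup_{|k-l|\to\infty}\av{\cos(\varphi_k\pm\varphi_l)}\le\mu^2 ,
 \label{mix}
\end{equation}
both in this state and with free boundaries. It thus suffices to derive a contradiction from
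$\mu>0$.

\paragraph{Clusters.}
Put $X^\pm_k=\sin(\pi/p\mp\varphi_k)$ and $Y^\pm_k=\cos(\pi/p\mp\varphi_k)$. For either sign,
$\cos(\varphi_k-\varphi_l)=X_kX_l+Y_kY_l$. Since $p$ is even, the signs of $X$ and $Y$, given
$|X|$, are independent Ising ferromagnets with plus boundary conditions. Define $\omega^\pm$ by
opening each bond with $X^\pm_kX^\pm_l>0$ with probability $1-\exp(-2JX^\pm_kX^\pm_l)$.
Reversing $X$ on a cluster that does not reach the boundary preserves the measure.

Each of $\omega^\pm$ is positively associated, as in \cite{Cha}. Indeed, the weight of $|X|$ is
a product of single-site factors and two Ising partition functions. By the Griffiths
inequalities these are log-supermodular in $|X|$ and in $|Y|$, respectively. Since $|Y_k|$
decreases with $|X_k|$, the law of $|X|$ satisfies the Fortuin-Kasteleyn-Ginibre lattice
condition. Given $|X|$, the bonds follow an Ising random-cluster measure, which is positively
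associated and increases with $|X|$.

\paragraph{Connections to the boundary.}
Ginibre's inequality gives $\av{\cos\varphi_k\cos\varphi_l}\ge\mu^2$. With equation
(\ref{mix}), this shows that both $\av{\cos(\varphi_k\pm\varphi_l)}$ tend to $\mu^2$. So $X_k$
has mean $\mu\sin(\pi/p)>0$ and covariances that tend to zero. By Chebyshev's inequality, the
probability that $\sum_{k\in\Omega_r}X_k\le0$ vanishes as $n\to\infty$ and then $r\to\infty$. If
$\Omega_r$ is not connected to the boundary, reversing the clusters that meet it reverses this
sum. The probability of no connection is therefore at most twice as large, and also vanishes.

Divide the bonds leaving $\Omega_r$ into six consecutive groups related by rotations. Let $E_i$
be the event that an open path leaves through group $i$ and reaches the boundary without
returning to $\Omega_r$. By positive association and symmetry, ${\rm Prob}(E_i^{\rm c})^6$ is at
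most the probability of no connection. Fix $r$ so that ${\rm Prob}(E_i^{\rm c})\le1/5$ for all
large $n$. All these paths have $X>0$.

\paragraph{Contradiction.}
Let $\tilde\omega^\pm$ consist of the bonds of $\omega^\pm$ with $X^\pm>0$ at both ends. Both
$X^+_k$ and $X^-_k$ are positive only if $\varphi_k=0$. A bond with $\varphi=0$ at both ends is
open with probability $1-\exp[-2J\sin^2(\pi/p)]\le1/2$. We can therefore couple the two
configurations, independently for each bond given the spins, so that $\tilde\omega^+$ and
$\tilde\omega^-$ share no bond.

Now let $n\to\infty$. With probability at least $1/5$, there are infinite paths outside
$\Omega_r$ from groups 1 and 4 in $\tilde\omega^+$, and from groups 2 and 5 in $\tilde\omega^-$.
This event still has positive probability if we also require all bonds within $\Omega_r$ to be
closed.

The law of $\tilde\omega^+$ is translation invariant and has finite energy: a bond can always be
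closed, and it can be opened after setting its two spins to zero, without changing the other
bonds. By the Burton-Keane theorem \cite{BK}, it has at most one infinite cluster. The paths from
groups 1 and 4 are therefore joined outside $\Omega_r$. The resulting path, together with
$\Omega_r$, separates group 2 or group 5 from infinity. So it meets a path of $\tilde\omega^-$ at
a site outside $\Omega_r$. Each path uses two of the three bonds at that site, so they share a
bond. This is impossible, and hence $\mu=0$.

\end{document}
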